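\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fr}{\mathfrak}\newcommand{\M}{\mathfrak{M}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}\newcommand{\bM}{\mathbf{M}}
\newcommand{\act}[2]{{}^{#1}#2}\newcommand{\sub}{\subseteq}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Stab}{Stab}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\lc}{lc}
\newtheorem{thm}{Theorem}\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title[Overgroups of semisimple subgroups]{Overgroups of semisimple subgroups over rings: reduction to thin subgroups and the complete list of subsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
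Let $E(\Delta,R)$ be the elementary group of a split semisimple subgroup of $\GL_n$ over a Noetherian $\Q$-algebra $R$. We prove that an overgroup $H$ of $E(\Delta,R)$ lies between the elementary group of a Lie algebra and the stabiliser of that algebra if and only if no reduction of $H$ modulo a prime ideal is thin. The embedding is arbitrary, apart from a condition on the factors of type $A_1$. We use this to find all pairs of root systems $\Delta\le\Phi$ for which the overgroups of $E(\Delta,R)$ in the Chevalley group $G(\Phi,R)$ admit such a description over all commutative rings, once finitely many primes are inverted. Further applications concern isotropic groups and $E_7\le\GL_{56}$.
\end{abstract}

\maketitle

\section{Introduction}

Aschbacher's theorem \cite{Asch} sorts the maximal subgroups of finite classical groups into eight geometric classes and a class of almost simple irreducible groups. Over a commutative ring the analogues of these subgroups are no longer maximal, and Vavilov proposed to describe all their overgroups instead; see the survey \cite{VS}. The expected answer is a \emph{sandwich classification}: each overgroup has a level, and lies between an elementary group and a stabiliser determined by that level. For the subsystem subgroups $E(\Delta,R)\le G(\Phi,R)$ of exceptional groups this is Problem~7 of \cite{VS}.

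The earlier results closest to ours are the following.

\begin{itemize}
\item In the classical groups, block-diagonal subgroups with large enough blocks were treated by Borevich, Vavilov and Shchegolev \cite{BV,Vav,Shch}.
\item Vavilov and Shchegolev \cite{VSch} computed the levels for the 72 pairs with $\Phi$ exceptional and $\Delta^\perp=\varnothing$, including $\Phi=F_4,G_2$.
\item Gvozdevsky \cite{G1,G3} obtained the classification for simply laced $\Phi$. The most general version \cite{G3} assumes that $\Delta^\perp=\varnothing$ and that the problem does not contain the one for $A_1\le A_2$. He suggests there that the latter problem has no reasonable answer. The structure of a single sandwich is studied in \cite{G2}.
\item Luzgarev \cite{Luz} computed the levels for the irreducible embedding $E_7\le\GL_{56}$.
\end{itemize}

These classification theorems give sufficient conditions, and each rests on a calculation adapted to the embedding. We ask for exactly which pairs $(\Phi,\Delta)$ the classification holds, and what obstructs it for a general semisimple subgroup.

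Theorem \ref{T1} answers the second question in characteristic zero. The only obstruction is a \emph{thin} overgroup over an integral domain, that is, one which is not of arithmetic size in its semisimple Zariski closure. Thus Vavilov's problem becomes an algebraic form of Nori's question on discrete groups containing a lattice of higher rank. That question has a positive answer for some embeddings \cite{CV} and a negative one for others \cite{DGK}.

Theorem \ref{T2} answers the first question, for all $\Phi$ and all nonempty $\Delta$. The answer differs from what the simply laced case suggests. The classification holds for the short subsystem $\widetilde A_2\le F_4$, for $2A_1\le F_4$, for $A_1+\widetilde A_1\le G_2$, and even for one long $A_1\le C_l$. It fails for $A_2+\widetilde A_1\le F_4$ and for $A_1\le A_2$.

Our method requires some integer $N$, which we do not compute, to be invertible in $R$. In small characteristic it therefore does not replace \cite{G1,G3}.

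The main tool is the closure of a set of nilpotent matrices under Lie operations inside nilpotent subalgebras. This closure commutes with localisation and with nilpotent extensions. Several ingredients adapt known ideas. Lemma \ref{conj} is a form of Taddei's conjugation calculus \cite{Tad}. Section \ref{secred} plays the role of the reduction lemma of \cite{G1}, and uses generic elements as in \cite{St3}. Proposition \ref{two} combines the special bitandems of \cite{G1} with the arithmeticity criteria of \cite{Ven,SV}. The small semisimple elements in Section \ref{secsuff} come from \cite{Gor}, and were applied to overgroups in \cite{St2}. The counterexamples use Cohn's leading term argument \cite{Cohn}; free products serve a similar purpose in \cite{St1}.

\section{Basic notation}

\subsection{The elementary group}
Rings are commutative. Unless an integer $N$ is mentioned, they are $\Q$-algebras. Reduction modulo an ideal $I$ is denoted by $\rho_I$. We write $\act gx=gxg^{-1}$, and $[g,h]=ghg^{-1}h^{-1}$ in a group.

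Fix Lie algebras $\fr l\le\fr g\le\fr{gl}_n(\Q)$, where $\fr l$ is split semisimple with root system $\Delta\ne\varnothing$ and Chevalley basis elements $e_\alpha,h_\alpha$. Put $\fr g_R=\fr g\otimes R\sub M_n(R)$ and
$$
x_\alpha(r)=\exp(re_\alpha),\qquad E(\Delta,R)=\langle x_\alpha(r):\alpha\in\Delta,\ r\in R\rangle .
$$
In the \emph{subsystem case}, $\fr g$ is the Lie algebra of a Chevalley group $G(\Phi,-)\le\GL_n$ with $\Phi$ irreducible, and $\Delta$ is a closed subsystem of $\Phi$. In a simply laced system all roots count as long.

\subsection{Weights}
Every $\fr l$-module $Y$ below is a direct sum of finite-dimensional simple modules of finitely many types. Its weight spaces are denoted by $Y_\lambda$. A \emph{weight vector} always means an element of some $Y_\lambda$ with $\lambda\ne0$.

If a polynomial takes values in a $\Q$-subspace at infinitely many rational points, then its coefficients lie in that subspace. In particular, a subspace invariant under $\exp(\Q x)$, with $x$ nilpotent, is invariant under $\ad x$.

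Let $T\le E(\Delta,\Q)$ be generated by the elements $\alpha^\vee(t)$, $t\in\Q^*$. If $\beta\in\Delta$ and a weight $\lambda$ is not in $\Z\beta$, then some $d\in T$ satisfies $\beta(d)=1\ne\lambda(d)$. Indeed, the torsion subgroup of the weight lattice modulo $\Z\beta$ has order at most $2$.

\subsection{Lie algebras}
An \emph{overalgebra} is a Lie $R$-subalgebra $\fr a\le\fr g_R$ containing $\fr l$. Let $E(\fr a)$ be the group generated by the exponentials of its weight vectors.

For $\beta\in\Delta$, let $\fr a^\beta$ be the sum of the spaces $\fr a_\lambda$ with $\lambda\notin\Z\beta$ and of their pairwise brackets. This is an ideal of $\fr a$, and all weights of $\fr a/\fr a^\beta$ lie in $\Z\beta$.

An \emph{overgroup} is a subgroup $H\le\GL_n(R)$ that contains $E(\Delta,R)$ and normalises $\fr g_R$. Let $L(H)$ be the $R$-span of all $\act h{e_\alpha}$, $h\in H$. It is invariant under the exponentials of the multiples of these generators, so it is an overalgebra.

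\section{The statement of the main results}

\subsection{Pseudo-standard and thin overgroups}
Extending the terminology of \cite{G1}, we call an overgroup $H$ \emph{pseudo-standard} if
$$
E(\fr a)\le H\le\Stab(\fr a)
$$
for some overalgebra $\fr a$. In that case $L(H)\le\fr a$. Moreover, a weight vector $v\in\fr a$ normalises $L(H)$, so $[h_\alpha,v]\in L(H)$ for all $\alpha$, and hence $v\in L(H)$. Thus the \emph{level} $(\fr a_\lambda)_{\lambda\ne0}$ is determined by $H$, and $H$ is pseudo-standard exactly when $E(L(H))\le H$. In the setting of \cite{G1} the levels are the nets of ideals.

Let $H$ be an overgroup over a domain $D$ with field of fractions $K$. A bar denotes reduction modulo the radical of the $K$-algebra spanned by $H$. In other words, we pass to the action on the sum of the composition factors of $K^n$. We call $H$ \emph{thin} if there is a weight vector $v\in L(H)$ such that
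$$
\exp(sD\ovl v)\not\sub\ovl H\quad\text{for all nonzero }s\in D .
$$

\subsection{The condition on components of type $A_1$}
A root $\alpha\in\Delta$ is \emph{isolated} if $\{\pm\alpha\}$ is an irreducible component of $\Delta$. For such a root let $\fr l_\alpha\cong\fr{sl}_2(\Q)$ be the corresponding factor of $\fr l$, and let $\fr c_\alpha$ be the centraliser in $\fr g$ of all the other factors. The condition is:
\begin{equation}\tag{$*$}
\parbox{0.85\textwidth}{\emph{for each isolated root $\alpha$, the ideal of $\fr c_\alpha$ generated by $e_\alpha$ is isomorphic to $\fr{sp}_{2m}(\Q)$ for some $m\ge1$, and $e_\alpha$ is a long root element of it.}}
\end{equation}
It is vacuous when $\Delta$ has no components of type $A_1$. In the subsystem case it is combinatorial. Take the roots of $\Phi$ strongly orthogonal to $\Delta\setminus\{\pm\alpha\}$. Their irreducible component containing $\alpha$ must be either $\{\pm\alpha\}$, or of type $C_m$ with $\alpha$ long.

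\subsection{Main theorems}
The integer $N$ is always taken so that the $e_\alpha$, the weight decomposition and the exponentials of weight vectors are defined over $\Z[1/N]$.

\begin{thm}\label{T1}
Assume $(*)$.
\begin{enumerate}
\item An overgroup $H$ over a Noetherian $\Q$-algebra $R$ is pseudo-standard if and only if $\rho_{\fr p}(H)$ is not thin for any prime ideal $\fr p$ of $R$.
\item Let $G\le\GL_n$ be a flat closed subgroup scheme over $\Z$ with $\Lie G_\Q=\fr g$. Suppose that $G(D)$ contains no thin overgroup whenever $D$ is a domain finitely generated over $\Q$. Then there is $N\ge1$ such that all overgroups in $G(R)$ are pseudo-standard for every $\Z[1/N]$-algebra $R$.
\end{enumerate}
\end{thm}

\begin{thm}\label{T2}
Let $\Phi$ be any reduced irreducible root system and $\Delta$ any nonempty closed subsystem.
\begin{enumerate}
\item If $(*)$ holds, then there is $N\ge1$ such that all subgroups between $E(\Delta,R)$ and $G(\Phi,R)$ are pseudo-standard for every $\Z[1/N]$-algebra $R$.
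\item If $(*)$ fails, then over a polynomial ring over $\Q$ there is an intermediate subgroup that is not pseudo-standard.
\end{enumerate}
\end{thm}

In the next theorem we take $\fr g=\fr{gl}_n(\Q)$.

\begin{thm}\label{T3}\leavevmode
\begin{enumerate}
\item Let $G\le\GL_n$ be an algebraic group over a field $k\supseteq\Q$, with $\fr l\sub\Lie G$. Call $\alpha\in\Delta$ extremal if it is the only weight $\lambda$ of $\Lie G$ with $\lambda(h_\alpha)\ge2$. Suppose that each component of $\Delta$ contains two nonproportional extremal roots. Let $R$ be a $k$-algebra. Then every overgroup in $G(R)$ that contains $\exp((\Lie G)_\alpha\otimes_kR)$ for all extremal $\alpha$ is pseudo-standard.
\item There is $N\ge1$ such that all overgroups of $E(E_7,R)$ in $\GL_{56}(R)$ are pseudo-standard for every $\Z[1/N]$-algebra $R$.
\end{enumerate}
\end{thm}

Condition $(*)$ is assumed in Sections \ref{secw}--\ref{secred}.

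\section{Closed sets}

Let $A$ be an associative $R$-algebra. A finite subset of $A$ is \emph{nil} if all sufficiently long products of its elements vanish. A set of nilpotent elements is \emph{closed} if it contains the Lie $R$-algebra generated by each of its nil subsets. Any set of nilpotent elements has a closure. We shall often use three observations.

\begin{itemize}
\item[(C1)] Suppose that $A$ is $\Q$-graded with finitely many nonzero components. Then finitely many elements of $A_{>0}$, together with at most one nilpotent element of $A_{\ge0}$, form a nil set. So weight vectors whose weights lie in an open half-space form a nil set. In particular, a closed set meets each nonzero-weight space in a submodule.
\item[(C2)] If $\{x,y\}$ is nil, then the elements $\act{\exp(jx)}y$, $j\in\Z$, lie in the Lie algebra generated by $x,y$. The bracket $[x,y]$ is a rational linear combination of them, so it lies in their closure.
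\item[(C3)] A homomorphism maps the closure of a set into the closure of its image. Under a surjection with nilpotent kernel, any lift of a nil set is nil, so the image of a closed set is closed.
\end{itemize}

\begin{lem}\label{exp}
Let $S\sub R$ be multiplicative, let $A$ be an $S^{-1}R$-algebra, and let $\Gamma\le A^*$. The set of nilpotent $x\in A$ such that $\exp(sRx)\sub\Gamma$ for some $s\in S$ is closed over $S^{-1}R$.
\end{lem}
\begin{proof}
Let $X$ be a nil subset. After rescaling, $\exp(Rx)\sub\Gamma$ for all $x\in X$. It suffices to prove that $\exp\fr n\sub\Gamma$, where $\fr n$ is the Lie $R$-algebra generated by $X$. Let $\fr n^i$ be its lower central series. The group $\fr n^i/\fr n^{i+1}$ is generated by the iterated brackets of $rx_1,x_2,\dots,x_i$ with $x_j\in X$. By the Campbell--Hausdorff formula, the exponential of such a bracket agrees modulo $\exp\fr n^{i+1}$ with the corresponding group commutator. Hence $\exp\fr n^i\sub\Gamma\exp\fr n^{i+1}$ for all $i$.
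\end{proof}

\section{Weight vectors}\label{secw}

For $\lambda\ne0$ consider the operator $\Omega=\sum\ad e_\beta\ad e_{-\beta}$ on $\fr g_\lambda$, where $\beta$ runs over the roots of $\Delta$ not proportional to $\lambda$. There is a positive definite form on $\fr g$ for which $\ad e_\beta$ and $\ad e_{-\beta}$ are adjoint. Therefore $\fr g_\lambda=\operatorname{Im}\Omega\oplus\operatorname{Ker}\Omega$, and the projection to $\operatorname{Im}\Omega$ is a polynomial in $\Omega$ without constant term. Also, $\operatorname{Ker}\Omega$ is the common kernel of these $\ad e_\beta$.

We extend scalars to $R$. Vectors of the image are called \emph{ordinary}, and vectors of the kernel \emph{exceptional}. An overalgebra $\fr a$ contains both parts of each of its weight vectors. An ordinary $x\in\fr a_\lambda$ has the form
\begin{equation}\label{ord}
x=\sum_{\beta\notin\Q\lambda}[e_\beta,x_\beta],\qquad x_\beta\in\fr a_{\lambda-\beta}.
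\end{equation}

The $e_\beta$ occurring in $\Omega$ generate $\fr l$ unless $\lambda$ is proportional to an isolated root $\alpha$. So nonzero exceptional vectors occur only in that case, and they lie in $\fr c_\alpha\otimes R$. Write the ideal from $(*)$ as $S^2(U\oplus W)$ with the Poisson bracket, where $U=\langle u_+,u_-\rangle$ and $\fr l_\alpha=S^2U$. The exceptional vectors for $\alpha$ are then the multiples of $e_{\pm\alpha}$ and the vectors $u_\pm a$, $a\in W\otimes R$. The latter have weights $\pm\alpha/2$ and will be called \emph{symplectic}. Note that
\begin{equation}\label{sp}
\{u^2,\ u_+a,\ u_-a\}\ \text{ is nil for all }u\in U,\ a\in W\otimes R.
\end{equation}
Indeed, for rational $a$ the space $\Q u^2+Ua+\Q a^2$ is a Lie algebra of nilpotent elements of $\fr{sp}_{2m}$. By Engel's theorem all products of $n$ of its elements vanish. These are polynomial identities in $a$.

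Let $\beta\in\Delta$ and let $v$ be a weight vector of weight $\mu$. The pair $(\beta,v)$ is \emph{good} if $\mu\notin\Q\beta$, or if $v$ is symplectic and $\mu=-\beta/2$. In both cases $\{e_\beta,v\}$ is nil and $\mu\notin\Z\beta$. Formula \eqref{ord} and the description of the exceptional vectors give the next lemma.

\begin{lem}\label{good}
Let $\fr a$ be an overalgebra and $\lambda\ne0$. Then $\fr a_\lambda$ is spanned by brackets $[e_\beta,v]$ with $v\in\fr a$ and $(\beta,v)$ good, together with $e_\lambda$ if $\lambda\in\Delta$.
\end{lem}

\begin{lem}\label{level}
Let $\cN\sub\fr g_R$ be a closed set containing all $e_\alpha$, and let $\fr s$ be the Lie algebra generated by the weight vectors in $\cN$. Then all weight vectors of $\fr s$ lie in $\cN$.
\end{lem}
\begin{proof}
Put $\sigma_\lambda=\cN\cap(\fr g_R)_\lambda$. It suffices to prove two inclusions:
$$
\text{(a) }[\sigma_\mu,\sigma_\nu]\sub\sigma_{\mu+\nu}\ \text{ if }\mu+\nu\ne0;\qquad
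\text{(b) }[[\sigma_\mu,\sigma_{-\mu}],\sigma_\lambda]\sub\sigma_\lambda .
$$
For independent $\mu,\nu$, inclusion (a) follows from (C1). Hence $\Omega$ preserves $\sigma_\lambda$. Thus $\sigma_\lambda$ contains both parts of each of its elements, and for ordinary $x\in\sigma_\lambda$ we can take $x_\beta\in\sigma_{\lambda-\beta}$ in \eqref{ord}.

Let $x\in\sigma_\mu$ and $y\in\sigma_\nu$, with $\mu,\nu$ proportional. If $x$ is ordinary, then
\begin{equation}\label{jac}
[x,y]=\sum_{\beta\notin\Q\mu}\big([e_\beta,[x_\beta,y]]-[x_\beta,[e_\beta,y]]\big).
\end{equation}
For $\mu+\nu\ne0$ each bracket on the right involves independent weights. If $x,y$ are both exceptional and $\mu+\nu\ne0$, then $\{x,y\}$ is nil by (C1) or \eqref{sp}. This proves (a).

Now let $\nu=-\mu$ and $v\in\sigma_\lambda$. For $\lambda\ne\pm\mu$, inclusion (b) follows from (a) and the Jacobi identity. Let $\lambda=\pm\mu$. If $x$ or $y$ is ordinary, then \eqref{jac} reduces the claim to the case already treated. If $v$ is ordinary, so does \eqref{ord}. There remain three multiples of $e_{\pm\alpha}$, where the claim is clear, and three symplectic vectors. In the last case $[[u_+a,u_-b],u_+c]$ is a linear combination of $u_+a,u_+b,u_+c$. Here $u_+b$ is proportional to $[e_\alpha,u_-b]$, which lies in $\cN$. The other sign is symmetric.
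\end{proof}

\section{Conjugation and the big cell}

For an overalgebra $\fr a$, let $\cC(\fr a)$ be the closure of the set consisting of its ordinary vectors, its symplectic vectors, and the nilpotent elements of the rational algebras $\fr l_\alpha$ for isolated $\alpha$. It contains all weight vectors of $\fr a$. The nilpotent elements of $\fr l_\alpha$ are multiples of $E(\Delta,\Q)$-conjugates of $e_\alpha$.

\begin{lem}\label{conj}
Conjugation by $\exp w$ preserves $\cC(\fr a)$ if $w$ is an ordinary or symplectic vector of $\fr a$. The same holds if $w\in(\fr a^\beta)_\lambda$, where $\beta\in\Delta$ and $\lambda(h_\beta)\ne0$.
\end{lem}
\begin{proof}
Put $\cC=\cC(\fr a)$. Let $\cW$ be the set of nilpotent $w$ such that $\exp(Rw)$ stabilises $\cC$. It is closed by Lemma \ref{exp}. Let $w\in\fr a_\mu$, $\mu\ne0$. Say that $x$ is \emph{compatible} with $w$ if it lies in the closure of
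$$
\{y\in\cC:\{w,y\}\text{ is nil}\}.
$$
By (C2), conjugation by $\exp(\pm w)$ sends such an $x$ into $\cC$.

Every ordinary $x\in\fr a_\lambda$ is compatible with $w$. This follows from (C1) if $\lambda\notin\Q\mu$, and from \eqref{ord} otherwise. The remaining generators of $\cC$ belong to some isolated root $\alpha$. If $\mu\notin\Q\alpha$, they are compatible with $w$ by (C1). They are also compatible with $w$ if $w$ is symplectic for $\alpha$. Indeed, $w$ then forms a nil pair with each nilpotent element of $\fr l_\alpha$ and with each symplectic vector of weight $\mu$. Symplectic vectors of weight $-\mu$ lie in the closure of these, by \eqref{sp}.

So $w\in\cW$ whenever $w$ is symplectic, or $\mu$ is not proportional to an isolated root.

Next let $w\in\Q e_\alpha$ with $\alpha$ isolated. Then $\exp w$ permutes the nilpotent elements of $\fr l_\alpha$, and all other generators of $\cC$ are compatible with $w$. Hence $E(\Delta,\Q)$ stabilises $\cC$, and therefore also $\cW$. By (C2) we get
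\begin{equation}\label{br}
[e_\gamma,y]\in\cW\quad\text{if $y\in\cW$ is a weight vector of weight outside $\Q\gamma$.}
\end{equation}
Suppose that $w$ is ordinary and $\mu$ is proportional to an isolated root. Then none of the weights $\mu-\beta$ in \eqref{ord} is proportional to an isolated root. So $w\in\cW$ by \eqref{br}. This proves the first statement.

In the second statement, $w$ is a sum of an ordinary and a symplectic vector unless $\lambda$ is an isolated root. In that case $\lambda=\pm\beta$, and we may assume that $w=[x,y]$ with $x\in\fr a_\mu$, $y\in\fr a_\nu$ and $\mu,\nu\notin\Z\beta$. Splitting vectors into their two parts and using \eqref{jac}, we reduce to two cases.

In the first, $x$ and $y$ are symplectic of weight $\lambda/2$. They form a nil pair in $\cW$. In the second, $\mu,\nu$ are independent, and each of $x,y$ is ordinary or exceptional. Again they form a nil pair in $\cW$, unless one of them, say $x$, equals $re_\alpha$ with $\alpha$ isolated. Then $\nu=\lambda-\alpha$ is not proportional to an isolated root, and $w=[e_\alpha,ry]\in\cW$ by \eqref{br}.
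\end{proof}

Fix $\beta\in\Delta$ and grade the matrix algebra by the eigenvalues of $\ad h_\beta$. The \emph{big cell} consists of the invertible matrices $up$, where $u-1$ has only components of negative degree and $p$ has only components of nonnegative degree. In an eigenbasis of $h_\beta$, it is defined by the invertibility of certain principal minors.

\begin{lem}\label{cell}
Let $(B,\M)$ be a Noetherian local ring, $\fr a$ an overalgebra over $B$, and $\fr k\sub\fr a^\beta$ an $\fr l$-invariant $B$-submodule. Suppose that $c$ lies in the big cell, normalises $\fr k$, and satisfies $\act cx-x\in\fr k$ for all $x\in\fr l$. Then $\act c{e_\beta}\in\cC(\fr a)$.
\end{lem}
\begin{proof}
Write $c=up$. The module $Y=\fr k+Bh_\beta$ is graded and is normalised by $c$. We claim that $u$ normalises it.

Let $Y_0$ be the image of $Y$ in $M_n(B/\M^j)$, and put $Y_1=\act p{Y_0}=\act{u^{-1}}{Y_0}$. Let $F_{\ge i}$ and $F_{<i}$ be the sums of the components of degree $\ge i$ and $<i$. The first is preserved by $p$ and the second by $u$. Hence $Y_1\cap F_{\ge i}$ and $Y_1\cap F_{<i}$ have the same lengths as $Y_0\cap F_{\ge i}$ and $Y_0\cap F_{<i}$. These lengths add up to the length of $Y_1$, for every $i$. Thus $Y_1$ is graded.

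A homogeneous $y\in Y_1$ is the top component of $\act uy\in Y_0$, so $y\in Y_0$. Comparing lengths gives $Y_1=Y_0$. Since $j$ is arbitrary, the claim follows from Krull's intersection theorem.

Put $x=\log u$. Then $\ad x$ preserves $Y$, so $[h_\beta,x]\in Y$. This element has only negative components. Hence it lies in $\fr k$, and so does $x$. By Lemmas \ref{exp} and \ref{conj}, $u$ stabilises $\cC(\fr a)$. Finally, $\act p{e_\beta}=\act{u^{-1}c}{e_\beta}$ lies in $\fr a$ and has only positive components. It therefore belongs to $\cC(\fr a)$, and so does its conjugate by $u$.
\end{proof}

\section{Lifting through nilpotent ideals}

In this section and the next, $R$ is Noetherian and $H$ is an overgroup with no thin reductions. We first replace $H$ by a more convenient subgroup.

Let $H_1$ be the normal closure of $E(\Delta,R)$ in $H$, and $H_2$ its normal closure in $H_1$. A submodule of $L(H)$ is $H_1$-invariant exactly when it is an ideal. So $L(H_1)$ is the ideal of $L(H)$ generated by $\fr l$, which is the subalgebra generated by the weight vectors. Repeating the argument gives $L(H_2)=L(H_1)$, and shows that $H_2$ normalises every ideal of this algebra.

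For $v$ of weight $\lambda$ and $d\in T$ we have
\begin{equation}\label{torus}
[\exp v,d]=\exp\big((1-\lambda(d))v\big).
\end{equation}
Thus a group $\exp(sD\ovl v)$ contained in the image of $H$ is contained in the images of $H_1$ and $H_2$. The radical of the span of $H$ meets the span of $H_2$ in a nilpotent ideal. Hence $H_2$ has no thin reductions either. If $H_2$ is pseudo-standard, then so is $H$. We may therefore assume that \emph{$H$ normalises every ideal of $L(H)$}.

For a prime $\fr p$, put $B=R_{\fr p}$, $\M=\fr pB$, $K=B/\M$ and $\fr h=L(H)_{\fr p}\le\fr g_B$. We keep the letter $H$ for the image of $H$ in $\GL_n(B)$.

\begin{prop}\label{lift}
For every weight vector $v\in\fr h$ and every $k\ge1$ there is $s\in R\setminus\fr p$ such that $\rho_{\M^k}(\exp(sRv))\sub\rho_{\M^k}(H)$.
\end{prop}
\begin{proof}
Let $A\sub M_n(B)$ be the preimage of the $K$-span of $H$, and $J$ the preimage of its radical. Then $\fr h\sub A$, and $J^i\sub\M^kM_n(B)$ for large $i$. Let $\pi_i\colon A\to A/J^i$ be the projection. Let $\cN_i\sub\pi_i(\fr h)$ be the closure of the set of all $\pi_i(\act h{e_\alpha})$, $h\in H$. By Lemma \ref{exp}, it suffices to prove that $\cN_i$ contains all weight vectors of $\pi_i(\fr h)$. We use induction on $i$.

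Let $(\beta,v)$ be a good pair with $v\in\fr h$. Since $\rho_{\fr p}(H)$ is not thin, there is $s\notin\fr p$ with $\pi_1(\exp(\Z sv))\sub\pi_1(H)$. By (C2), $\pi_1([e_\beta,v])\in\cN_1$. Lemma \ref{good} now gives the case $i=1$.

Suppose that the statement holds for $i$, and write $\pi=\pi_{i+1}$. The set $\fr b=\cN_{i+1}\cap(J^i/J^{i+1})$ is an $H$-invariant submodule, hence an $\fr l$-module. By (C3), $\cN_{i+1}$ maps onto $\cN_i$, and the fibres are cosets of $\fr b$.

Let $x\in\cN_{i+1}$ lift a vector of weight $\lambda\ne0$. Then $\act dx-\lambda(d)x\in\fr b$ for all $d\in T$. So the components of $x$ of weights other than $\lambda$ lie in $\fr b$, and can be removed. Thus each weight vector of $\pi_i(\fr h)$ lifts to a weight vector in $\cN_{i+1}$.

Let $\fr s$ be the Lie algebra generated by the weight vectors of $\fr h\cap\pi^{-1}(\cN_{i+1})$, and put $Y=\pi(\fr s)+\fr b$. The nilpotent elements of $\fr h\cap\pi^{-1}(\cN_{i+1})$ form a closed set. By Lemma \ref{level}, the weight vectors of $Y$ lie in $\cN_{i+1}$. It remains to show that $\fr l$ acts trivially on $\pi(\fr h)/Y$.

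The image of the closed set $\cN_{i+1}\cap\pi(\fr s)$ in $A/J^i$ is closed, and contains the images of the generators of $\cC(\fr h)$. So it contains $\pi_i(\cC(\fr h))$. Consequently $\cN_{i+1}\cap\pi(\cC(\fr h))\sub Y$. Lemma \ref{cell}, with $\fr a=\fr h$ and $\fr k=\fr h^\beta$, now gives
\begin{equation}\label{key}
\pi(\act c{e_\beta})\in Y\quad\text{if $c\in H$ lies in the big cell and acts trivially on $\fr h/\fr h^\beta$.}
\end{equation}
A polynomial family $c(t)$ with $c(0)=1$ lies in the big cell for all but finitely many $t\in\Q$.

Let $w=\act h{e_\alpha}$ be a generator of $\fr h$, and let $\widetilde w$ be its class in $\pi(\fr h)/Y$. If $\beta\ne\pm\alpha$, then $e_\alpha\in\fr h^\beta$, and hence $w\in\fr h^\beta$. Apply \eqref{key} to $c=\exp(tw)$ and take the coefficient of $t$. We obtain $[e_\beta,\widetilde w]=0$. If $\alpha$ is not isolated, this shows that $\widetilde w$ is $\fr l$-invariant.

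Let $\alpha$ be isolated. Our module is a subquotient of $(\fr g/\fr l)\otimes B$. By $(*)$ we can write $\widetilde w=w_0+w_1$, where $w_0$ is invariant and $w_1$ lies in a sum of two-dimensional $\fr l_\alpha$-modules. The element $\tau=\alpha^\vee(-1)$ acts trivially on $\fr h/\fr h^\alpha$. So \eqref{key} applies to $c=[\exp(tw),\tau]$ and $\beta=\pm\alpha$. It shows that $\widetilde w-\act\tau{\widetilde w}=2w_1$ is killed by $e_{\pm\alpha}$. Hence $w_1=0$.
\end{proof}

\section{Finishing the proof of Theorem \ref{T1}}\label{secred}

The reductions of a pseudo-standard overgroup are pseudo-standard, hence not thin. For the converse we keep the assumptions of the previous section. Let $\cN\sub M_n(R)$ be the closure of the set of all $\act h{e_\alpha}$, $h\in H$. By Lemma \ref{exp}, it suffices to show that the finitely generated module
$$
\bigoplus_{\lambda\ne0}L(H)_\lambda\big/\big(\cN\cap L(H)_\lambda\big)
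$$
is zero. Suppose that it is not, and let $\fr p$ be a minimal prime of its support.

The set $\cN_B=\{x/s:x\in\cN,\ s\notin\fr p\}$ is $H$-invariant. It is closed over $B$, because a finite set that is nil after localisation becomes nil over $R$ when multiplied by a suitable $s\notin\fr p$. Also, $\cN_B\cap\fr h_\lambda$ is the localisation of $\cN\cap L(H)_\lambda$. Let $\fr s$ be generated by the weight vectors in $\cN_B$. Then $\cC(\fr s)\sub\cN_B$ by Lemma \ref{level}. By the minimality of $\fr p$, there is $a$ such that $\M^a\fr h_\lambda\sub\fr s$ for all $\lambda\ne0$.

Let $(\beta,v)$ be a good pair with $v\in\fr h_\lambda$. We have $\M^{2a}\fr h^\beta\sub\fr s^\beta$. By the Artin--Rees lemma, there is $k\ge1$ such that
$$
\fr k:=\fr h^\beta\cap\M^kM_n(B)\sub\fr s^\beta .
$$
Take $s$ from Proposition \ref{lift}, and $d\in T$ with $\beta(d)=1\ne\lambda(d)$. By \eqref{torus}, for each $j\in\Z$ there is $h_0\in H$ such that
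$$
h=[h_0,d]\equiv\exp(jsv)\pmod{\M^k}.
$$
The element $d$ acts trivially on $\fr h/\fr h^\beta$, and hence so does $h$. The same is true of $\exp(jsv)$, since $v\in\fr h^\beta$.

Thus $c=h^{-1}\exp(jsv)$ acts trivially on $\fr h/\fr h^\beta$ and is congruent to $1$ modulo $\M^k$. It satisfies the assumptions of Lemma \ref{cell} with $\fr a=\fr s$. Therefore $\act c{e_\beta}\in\cN_B$. Conjugating by $h$, we get
$$
\act{\exp(jsv)}{e_\beta}\in\cN_B\quad\text{for all }j\in\Z .
$$
By (C2), $[e_\beta,v]\in\cN_B$. By Lemma \ref{good}, all weight vectors of $\fr h$ lie in $\cN_B$. This contradicts the choice of $\fr p$ and proves part (1).

For part (2), let $R_0=\Q[G][t]$ and let $g\in G(R_0)$ be the generic element. By part (1), the group $\langle E(\Delta,R_0),g\rangle$ is pseudo-standard. Hence each of the finitely many matrices
$$
\exp\big(t(\act g{e_\alpha})_\lambda\big),\qquad\alpha\in\Delta,\ \lambda\ne0,
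$$
is a word in $g$ and elementary generators. These identities hold over $\Z[1/N][G][t]$ for some $N$.

Enlarge $N$ so that the interpolation arguments of bounded degree showing that $L(H)$ is a graded overalgebra work over $\Z[1/N]$. Do the same for the universal identity from Lemma \ref{exp} that expresses $\exp(x+y)$ through exponentials of multiples of $x$ and $y$, for two vectors of the same weight. Specialising $g$ to the elements of an arbitrary overgroup $H\le G(R)$ now gives $E(L(H))\le H$. \qed

\section{The case of a simple group}\label{secsimple}

Let $H$ be an overgroup over a domain $D$ with field of fractions $K$, and let $H_1$ be the normal closure of $E(\Delta,D)$ in $H$. By Clifford's theorem $\ovl H_1$ is completely reducible. Its Zariski closure is generated by one-parameter unipotent groups. So this closure is connected and semisimple, with Lie algebra $K\ovl{L(H)}$.

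Let $\fr m$ be a $K$-simple ideal of this algebra, and $\bM$ its adjoint group. The image $\Gamma$ of $H_1$ in $\bM(K)$ is Zariski dense. The set
\begin{equation}\label{N}
\cN=\{x\in\fr m\text{ nilpotent}:\ \exp(sDx)\sub\ovl H\text{ for some nonzero }s\in D\}
\end{equation}
is closed over $K$ and $\Gamma$-invariant. If it contains the weight vectors of $\fr m$ for every such ideal, then $H$ is not thin.

For the rest of this section, $\fr m\le\fr{gl}_n(K)$ is any $K$-simple algebra, $\Gamma\le\bM(K)$ is any Zariski dense subgroup, and $\cN\sub\fr m$ is any closed $\Gamma$-invariant set. We call $\cN$ \emph{full} if it contains all nilpotent elements of $\fr m$. A \emph{long root space} is the root space of a longest relative root for some maximal split torus.

We use the following standard facts \cite{BT,ABS}. All parabolic subgroups in them are defined over $K$.
\begin{itemize}
\item Two parabolic subgroups contain a common maximal split torus.
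\item Each nilpotent element lies in the nilradical of a minimal parabolic subgroup. The root subgroups of a maximal split torus $S$ generate a group that is transitive on minimal parabolic subgroups.
\item The torus $S$ is a maximal torus of a split semisimple subgroup, whose roots are the relative roots $\alpha$ such that $2\alpha$ is not a root.
\item Long root spaces are the minimal nonzero subspaces normalised by minimal parabolic subgroups. In particular, if $\fr m$ is absolutely simple, a $K$-rational long root element spans a long root space.
\item The abelianised nilradical of a parabolic subgroup is a sum of pairwise nonisomorphic $K$-irreducible modules, one for each simple relative root outside the Levi subgroup.
\end{itemize}
Two long root spaces are \emph{opposite} if they are not orthogonal for the Killing form.

\begin{prop}\label{two}
If $\cN$ contains two distinct long root spaces that are not opposite, then $\cN$ is full.
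\end{prop}
\begin{proof}
The two spaces $Z_1,Z_2$ belong to roots $\alpha_1\ne\pm\alpha_2$ of one maximal split torus. If the angle between the roots is $2\pi/3$, replace $Z_2$ by $[Z_1,Z_2]$. So we may assume that the angle is $\pi/3$ or $\pi/2$. A suitable multiple $\varpi$ of $\alpha_1^\vee+\alpha_2^\vee$ equals $2$ on $\alpha_1,\alpha_2$ and takes values in $[-2,2]$ on all roots. The sum of the root spaces with $\varpi=2$ is normalised by a parabolic subgroup $Q$.

Grade $\fr m=\bigoplus_{|i|\le2}\fr m_i$ by $-\alpha_1^\vee$. Put $Z=\fr m_2$ and $\fr u=\fr m_1+\fr m_2$, and let $P$ be the normaliser of $Z$. For $g\in\bM$ put
$$
X(g)=\act g{(Z_1+Z_2)}\cap\fr m_{\ge-1}.
$$
Let $g\in\Gamma$, and choose a maximal split torus in $P\cap\act gQ$. Let $\delta$ be the root of $Z$ for this torus, and $\varpi'$ the conjugate of $\varpi$ that defines $\act gQ$. The roots occurring in $X(g)$ satisfy $\varpi'=2$ and $\delta^\vee\ge-1$. Hence $\delta^\vee+\frac34\varpi'$ is positive on all of them and on $\delta$. By (C1), $[X(g),Z]$ lies in the subspace $\cN\cap\fr u$.

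Let $O\sub\bM$ be the open set where $\act g{(Z_1+Z_2)}+\fr m_{\ge-1}=\fr m$. It contains $1$. On $O$ the space $X(g)$ depends algebraically on $g$, and $X(pg)=\act p{X(g)}$ for $p\in P$. By density, $\cN$ contains the $P$-invariant subspace
$$
Y=\sum_{g\in O(K)}[X(g),Z]\sub\fr u .
$$

We check that $Y\not\sub Z$. For the angle $\pi/3$, take $g=1$, so that $X(g)=Z_2$. Let the angle be $\pi/2$. The roots not orthogonal to $\alpha_1$ span the whole space. Using reflections, we find a root with values $1,-1$ on $\alpha_1^\vee,\alpha_2^\vee$. Let $a$ be a nonzero vector in its root space, and let $g=\exp a$. Then $\act g{Z_1}=Z_1$, so $g\in O$. For $x\in Z_2$ we have $[a,[a,x]]\in Z_1$, and hence $x+[a,x]\in X(g)$. Now $[x,Z]=0$. By $\fr{sl}_2$-theory, $[[a,x],Z]$ is a nonzero subspace of $\fr m_1$ for suitable $x$.

Being nonzero and $P$-invariant, $Y$ contains $Z$. So there are two possibilities.

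The first is that the relative type is $A_r$, and $Y$ is the nilradical of the stabiliser of a point in the associated projective space or its dual. Some $r+1$ translates of this point under $\Gamma$ are in general position. Their nilradicals contain all root spaces of a maximal split torus.

The second is that $Y=\fr u$. Take $g\in\Gamma$ with $\act gP$ opposite to $P$, and a maximal split torus in the intersection. For the resulting grading, $\cN$ contains $\fr m_{\pm1}$ and $\fr m_{\pm2}$. By simplicity, $\fr m_0=\sum_{i\ne0}[\fr m_i,\fr m_{-i}]$. Two roots of degrees $i,-i\ne0$ with nonzero sum are independent. So again $\cN$ contains all root spaces of a maximal split torus $S$.

Finally, apply Lemma \ref{conj} to $\fr a=\fr m$, taking for $\fr l$ the split subalgebra attached to $S$, in a basis that makes it rational. Its root system is irreducible of rank at least $2$, so all weight vectors are ordinary. Thus the closure of the root spaces is invariant under all root subgroups. It contains the nilradical of one minimal parabolic subgroup, and hence every nilpotent element.
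\end{proof}

\begin{prop}\label{short}
Let $\fr m$ be absolutely simple of type $C_l$, $l\ge3$, or $F_4$. Suppose that $\cN$ contains a set of Chevalley root vectors of a subsystem $A_2$ of short roots, and that $\Gamma$ contains the corresponding group $E(A_2,\Q)$. Then $\cN$ is full.
\end{prop}
\begin{proof}
Let $\alpha,\beta$ be roots of this $A_2$ at angle $\pi/3$. Grade $\fr m$ by $\alpha^\vee$. The degrees run from $-2$ to $2$, with $e_\alpha\in\fr m_2$ and $e_\beta\in\fr m_1$. Let $P$ be the parabolic subgroup with Lie algebra $\fr m_{\ge0}$, and let $\tau=\alpha^\vee(-1)\in\Gamma$.

Let $V$ be the simple module whose highest weight is the dominant short root. It is a fundamental module. It is defined over $K$, since $\bM$ is an inner form and this weight lies in the root lattice. Let $v$ span its component of degree $2$; the stabiliser of this line is $P$. There is a nonzero $K$-rational linear form $\varphi$ on $V$ fixed by the connected centraliser of $\tau$. For $C_l$, over $\ovl K$, it is $x\wedge y\mapsto\langle x,\tau y\rangle$. For $F_4$ it comes from the decomposition $26=1+9+16$ under $\operatorname{Spin}_9$.

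Until the last paragraph we work over $\ovl K$. Put
$$
Y=\{g\in\bM:\varphi(g^{-1}v)=0\},\qquad y(g)=\act{g\tau g^{-1}}{e_\alpha}.
$$
The hypersurface $Y$ is irreducible, because $P$ is connected and the hyperplane class generates the Picard group of $\bM/P$.

\emph{We claim that $y(g)\in\fr m_{\ge0}$ for $g\in Y$.} It suffices to consider $g^{-1}=\exp(b)\exp(a)p$ with $b\in\fr m_{-2}$, $a\in\fr m_{-1}$, $p\in P$. Then $\varphi(g^{-1}v)$ is a nonzero multiple of $q(a)=\varphi(a^2v)$. So $q$ is a nonzero quadratic form on the irreducible module $\fr m_{-1}$, invariant under the derived Levi subgroup.

If $q(a)=0$, then $(\ad a)^3=0$. For $F_4$, a nonzero null vector of the spin module of $\operatorname{Spin}_7$ is conjugate to a root vector. For $C_l$, write $\fr m=S^2\langle u_{\pm1},\dots,u_{\pm l}\rangle$ and $e_\alpha=u_1u_{-2}$. Then $a=u_{-1}a_1+u_2a_2$, with $a_1,a_2$ orthogonal to $u_{\pm1},u_{\pm2}$, and $q(a)$ is proportional to $\langle a_1,a_2\rangle$. If this vanishes, then $a^2=0$ on the natural module.

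The claim follows, since $g\tau g^{-1}=p^{-1}\exp(-2a)\tau p$.

For $g\in Y$ put $z(g)=[e_\beta,[e_\beta,y(g)]]$. This vector has degree $2$ for $\alpha^\vee$. It also has degree $2$ for $\beta^\vee$, because it lies in the image of $(\ad e_\beta)^2$. The vectors with these two degrees form a space $Z$, spanned by one long root vector for $C_l$, and by three long root vectors at mutual angles $\pi/3$ for $F_4$. Every nonzero element of $Z$ is a long root element.

\emph{The function $z$ is not identically zero on $Y$.} Work in a subsystem $C_3$ containing our $A_2$, with $e_\alpha=u_1u_{-2}$ and $e_\beta=u_1u_{-3}$ up to scalars. Take $a=u_3(u_{-1}+u_2)$ and $g=\exp(-a)$. The vector $a^2v$ has no component of weight zero for the maximal torus, so $g\in Y$. The degree zero part of $y(g)$ is $2[a,[a,e_\alpha]]$, a nonzero multiple of $u_3^2$. Hence $z(g)$ is a nonzero multiple of $u_1^2$.

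Put $x(t)=x_{\beta-\alpha}(t)$. Then $x(t)v=v+tv'$, and $v,v'$ span the natural module of the group $\SL_2$ of the root $\beta-\alpha$. A linear form on this plane has a nontrivial zero, so $\SL_2\cdot Y=\bM$. In particular, $\varphi(g^{-1}v')$ does not vanish identically on $Y$. Therefore
$$
\gamma\longmapsto g=x(-t)\gamma,\qquad t=-\varphi(\gamma^{-1}v)/\varphi(\gamma^{-1}v'),
$$
is a rational retraction of $\bM$ onto $Y$, defined over $K$.

Choose $\gamma\in\Gamma$ for which $z(g)\ne0$. The element $\act{x(t)}{y(g)}$ is the conjugate of $e_\alpha\pm te_\beta\in\cN$ by $\gamma\tau\gamma^{-1}$, so it lies in $\cN$. The set $\{y(g),e_\beta\}$ is nil by (C1), and $x(t)$ fixes $e_\beta$ and all vectors of $Z$. Hence $z(g)\in\cN$. Apply Proposition \ref{two} to $z(g)$ and its conjugate by the Weyl element of $\alpha$. Their weights for our $A_2$ are neither equal nor opposite.
\end{proof}

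\section{Sufficiency in Theorem \ref{T2}}\label{secsuff}

Assume $(*)$. By Theorem \ref{T1}, it suffices to show that the set \eqref{N} contains the weight vectors of $\fr m$, for any overgroup $H\le G(\Phi,D)$ and any simple ideal $\fr m$ of $K\ovl{L(H)}$. The latter algebra is a subquotient of $\fr g_K$.

The adjoint module of each simple factor of $\fr l$ occurs only once in $\fr g$. For a factor of type $A_1$ this follows from $(*)$. If the factor has a long root $\alpha$, then $\alpha$ is the only root with value $2$ on $\alpha^\vee$. Otherwise it has short roots $\alpha,\beta$ at angle $\pi/3$, and $\Phi$ is $C_l$ or $F_4$. Long roots then take even values on $\beta^\vee$, so $\alpha$ is the only root with values $2,1$ on $\alpha^\vee,\beta^\vee$.

Consequently each factor of $\fr l$ lies in a single simple ideal, even over $\ovl K$. Let $\Delta'$ be the union of the components whose factors lie in $\fr m$. The other factors centralise $\fr m$. We may assume that $\Delta'\ne\varnothing$, and then $\fr m$ is absolutely simple. If $\alpha\in\Delta'$ is long in $\Phi$, then $e_\alpha$ spans the top eigenspace of $\ad h_\alpha$, so it is a long root element of $\fr m$.

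If two nonproportional roots of $\Delta'$ give long root elements of $\fr m$, then Proposition \ref{two} applies. Assume that this does not happen.

\subsection*{Case 1} \emph{$\Delta'$ has a component of rank at least $2$.} It contains a subsystem $A_2$ of short roots, whose weights have multiplicity one, as we have just seen. So its root vectors are root vectors of $\fr m_{\ovl K}$, and form a closed subsystem $A_2$ of short roots there. Hence $\fr m$ has type $C_l$ or $F_4$, and Proposition \ref{short} applies.

\medskip
Now let all roots of $\Delta'$ be isolated. There is at most one pair $\pm\beta$ of short isolated roots. Indeed, in $B_l$ and $F_4$ the sum of two orthogonal short roots is a root, $G_2$ has no such two roots, and in $C_l$ a short isolated root violates $(*)$. So two cases remain.

In both, we look for $\tau\in\Gamma\setminus\{1\}$ such that $y$ and $\act\tau y$ are never opposite, for any long root element $y$ over $\ovl K$. This suffices. By density, some long root element $y\in\cN$ is not proportional to $\act\tau y$, and Proposition \ref{two} applies.

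\subsection*{Case 2} $\Delta'=\{\pm\alpha\}$. If $\fr m=K\fr l_\alpha$, there is nothing to prove. Otherwise $(*)$ shows that $e_\alpha$ is a long root element of $\fr m$, and that each $x\in\fr m_{-\alpha/2}$ lifts to a symplectic vector. Thus $(\ad x)^3e_\alpha=0$. This identity fails in $\fr{sl}_3$, so $\alpha$ lies in no subsystem $A_2$ of long roots. Hence $\fr m$ has type $C_l$, $l\ge2$.

Take $\tau=\alpha^\vee(-1)$. It is an involution of the natural symplectic module, so $\langle u,\tau u\rangle=0$ for every vector $u$. Hence $u^2$ and $(\tau u)^2$ are not opposite.

\subsection*{Case 3} $\Delta'=\{\pm\alpha,\pm\beta\}$, with $\alpha$ long and $\beta$ short. Since $\beta$ is short, $(*)$ says that $\fr l_\beta$ is an ideal of $\fr c_\beta$. So $K\fr l_\beta$ is an ideal of the centraliser of $\fr l_\alpha$ in $\fr m$, and it does not belong to a long root. Only in $B_3$ and $G_2$ does the orthogonal complement of a long root have a short component of type $A_1$.

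In both types, a long root element acts on the seven-dimensional orthogonal module as $v\wedge v'$, where $v,v'$ span a totally isotropic plane $\Pi$. It is not opposite to its conjugate by $\tau$ provided that $\Pi\cap(\tau\Pi)^\perp\ne0$.

For $B_3$, let $\tau$ be the product of $\alpha^\vee(-1)$ and the Weyl element of $\beta$. Then $-\tau$ is a reflection, so $\Pi\cap\tau\Pi\ne0$.

For $G_2$, let $\tau$ have order $3$ in the group $\SL_2(\Q)$ of the root $\beta$. Over $\ovl K$ it is conjugate to $\beta^\vee(\omega)$ with $\omega^3=1$, a central element of the long root subgroup $\SL_3$. Its eigenspaces $V_0,V_+,V_-$ have dimensions $1,3,3$. Choose a nonzero $v\in\Pi$ with $v_0=0$, and let $v'\in\Pi$. Isotropy gives
$$
(v_+,v'_-)+(v_-,v'_+)=0 .
$$
The octonion product vanishes on $\Pi$, and its $V_0$-component gives
$$
(v_+,v'_-)-(v_-,v'_+)=0 .
$$
Both terms therefore vanish, and $v\perp\tau\Pi$. This proves part (1) of Theorem \ref{T2}. \qed

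\section{Necessity in Theorem \ref{T2}}

Suppose that $(*)$ fails for $\alpha$. Then $\fr c_\alpha$ contains a subsystem subalgebra $\fr m\supseteq\fr l_\alpha$ of type $A_2$, or of type $B_2$ or $G_2$ with $\alpha$ short. Let $V$ be its module of dimension $3$, $5$ or $7$, and let $\bM\le\operatorname{PGL}(V)$ be its adjoint group. The last nonzero power $e_\alpha^d$ of $e_\alpha$ on $V$ has rank one.

Let $R=\Q[t_0,\dots,t_r]$, where $r=\dim\bM$. Its field of fractions is $K=k(t_0)$, where $k=\Q(t_1/t_0,\dots,t_r/t_0)$. For a nonzero vector or matrix over $K$, let $\lc$ denote its leading coefficient at $t_0=\infty$. This is a vector or matrix over $k$.

Since $\bM$ is rational, it has a generic point $g\in\bM(k)$. Put $w=\act g{e_\alpha}$ and write $w^d=v\otimes f$, where $v\in V_k$ and $f\in V_k^*$. Then $f(v)=0$. Choose a nonconstant $s\in R$ with $sw\in\fr m_R$, and put
$$
X=\exp(Rsw),\qquad E_\alpha=E(\{\pm\alpha\},R),\qquad H=\langle E(\Delta,R),X\rangle .
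$$

\begin{lem}\label{lead}
If $l\in E_\alpha$ acts nontrivially on $V_K$, then $f(\lc(l)v)\ne0$.
\end{lem}
\begin{proof}
Write $l=c_0x_\alpha(r_1)c_1\cdots x_\alpha(r_j)c_j$, where the $c_i$ come from $\SL_2(\Q)$, the $r_i$ have no constant term, and $j$ is minimal. Then $r_i\ne0$, and $c_1,\dots,c_{j-1}$ are not upper triangular. For these $c_i$ we have $e_\alpha^dc_ie_\alpha^d\ne0$. So $\lc(l)$ is proportional to the rational matrix $a=c_0e_\alpha^dc_1\cdots e_\alpha^dc_j$. Either $a$ has rank one, or $a=l$.

Suppose that $f(av)=0$. Since $g$ is generic, this holds for all conjugates of the pair $(v,f)$. In type $A_2$ it follows that $a$ is scalar, and so $l$ acts trivially.

In the other two types, $(x,ax)=0$ for all isotropic $x$, so $a+a^*$ is scalar. If $a$ has rank one, this scalar is zero. That is impossible, since a skew matrix has even rank. If $a=l$, then $l$ has eigenvalue $1$, so $l+l^{-1}=2$ and $(l-1)^2=0$. But $V$ contains the three-dimensional $\SL_2$-module, on which a nontrivial unipotent element has a Jordan block of size $3$. Hence $l$ is semisimple, and acts trivially.
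\end{proof}

Let $Y_1$ and $Y_2$ be the sets of lines $K\xi\sub V_K$ with $\lc(\xi)\in kv$ and with $f(\lc(\xi))\ne0$, respectively. They are disjoint. By Lemma \ref{lead}, elements of $E_\alpha$ that act nontrivially send $Y_1$ into $Y_2$. Nontrivial elements of $X$ have leading coefficient proportional to $v\otimes f$, so they send $Y_2$ into $Y_1$. The other components of $\Delta$ centralise $\fr m$. By the ping-pong lemma, the image of $H$ in $\bM(K)$ is the free product of the images of $E_\alpha$ and $X$.

The space $KL(H)$ contains $[\fr l_\alpha,w]$. The $\fr l_\alpha$-module generated by these brackets has no trivial constituents. It is not contained in $K\fr l_\alpha$, because $w$ is generic and $\fr l_\alpha$ is not an ideal of $\fr m$. So $L(H)\cap\fr m_K$ contains a weight vector $z\notin K\fr l_\alpha$ with $[e_\alpha,z]=0$.

If $H$ were pseudo-standard, it would contain $\exp z$, which commutes with $x_\alpha(1)$. In a free product, the centraliser of a nontrivial element of a factor lies in that factor. So $z\in K\fr l_\alpha$, a contradiction. \qed

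\section{Examples}

Condition $(*)$ can be read off from the root systems. A tilde marks components consisting of short roots.

\begin{itemize}
\item For simply laced $\Phi$, it fails exactly when some root outside $\Delta$ is orthogonal to all of $\Delta$ except one isolated pair $\pm\alpha$. Examples are $2A_2+A_1\le E_6$ and $E_6+A_1\le E_8$. So the restriction concerning $A_1\le A_2$ in \cite{G3} is necessary.
\item For $\Phi=C_l$, it fails exactly when $\Delta$ has a component $\widetilde A_1$.
\item For $\Phi=G_2$, it fails exactly for $A_1$ and $\widetilde A_1$.
\item For $\Phi=F_4$, it fails exactly for the six subsystems
$$
A_1,\quad\widetilde A_1,\quad A_1+\widetilde A_1,\quad 2A_1+\widetilde A_1,\quad A_2+\widetilde A_1,\quad\widetilde A_2+A_1 .
$$
\end{itemize}

\section{Isotropic groups and overgroups of $E_7$ in $\GL_{56}$}

\begin{proof}[Proof of Theorem \ref{T3}(1)]
First let $R$ be a domain, and use the notation of Section \ref{secsimple}. Suppose that a simple factor of $\fr l$ acts nontrivially on $\fr m$. Let $\alpha,\beta$ be nonproportional extremal roots of this factor. The spaces $\fr m_\alpha,\fr m_\beta$ are nonzero and lie in the set \eqref{N}. They are the top eigenspaces of $\ad h_\alpha$ and $\ad h_\beta$. So each is normalised by a parabolic subgroup, and contains a long root space. These two root spaces are distinct and not opposite. By Proposition \ref{two}, the overgroup is not thin.

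Theorem \ref{T1}(1) now applies over every Noetherian $k$-algebra. The generic element argument of Section \ref{secred}, over $k[G][t]$ and with the extra root subgroups among the generators, gives the general case.
\end{proof}

This applies to the subsystem subgroups of any isotropic simple group over $k$, provided that each component of the relative subsystem contains two nonproportional longest roots of the ambient system. One takes for $\fr l$ the split subalgebra of \cite[Theorem 7.2]{BT} for the subsystem subgroup. It also applies to subgroups that do not come from subsystems, such as $G_2\le D_4$, $C_4\le E_6$ and $G_2+F_4\le E_8$.

For the second part we return to the setting of Proposition \ref{two}.

\begin{lem}\label{big}
Let $\fr m$ be $\fr{sl}(V)$ or $\fr{sp}(V)$. Suppose that $\Gamma\cap\exp(Kx)\ne1$ for each nonzero $x\in\cN$. If $\cN$ contains a subalgebra $\fr n$ with $\dim\fr n>\dim V$, then $\cN$ is full.
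\end{lem}
\begin{proof}
We use induction on $\dim V$. The inequality forces the rank of $\fr m$ to be at least $3$. By Engel's theorem, $\fr n$ kills a vector $v\ne0$. Its annihilator is $\fr m_v=\fr m'\ltimes\fr u$, where $\fr m'$ is $\fr{sl}(V/Kv)$ or $\fr{sp}(v^\perp/Kv)$. Put $\fr z=0$ or $\fr z=Kv^2$, respectively. The ideals of $\fr m_v$ are $0,\fr z,\fr u,\fr m_v$. If $\fr u\sub\cN$, then $\cN$ is full by the last three paragraphs of the proof of Proposition \ref{two}. Suppose that $\fr u\not\sub\cN$.

All intersections $\act g{\fr n}\cap\fr m_v$ are nonzero. Those of minimal dimension span an ideal of $\fr m_v$, and by density it suffices to take $g\in\Gamma$. This ideal is not $\fr z$, since $\fr n$ cannot contain the square of a generic vector. It is not $\fr u$, since $\cN\cap\fr u$ is a proper subspace. Hence $\cN\cap\fr m_v$ spans $\fr m_v$.

It follows that the elements of $\Gamma\cap\exp(\cN\cap\fr m_v)$ generate a dense subgroup of the group with Lie algebra $\fr m_v$. So $\cN\cap\fr u$ is an ideal, and lies in $\fr z$. The image of $\fr n$ in $\fr m'$ therefore has dimension at least $\dim\fr n-\dim\fr z$. The image of $\cN\cap\fr m_v$ in $\fr m'$ is closed, and is full by induction.

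Thus every nilpotent $x\in\fr m'$ has a unique lift $\widetilde x\in\fr m_v/\fr z$ that comes from $\cN$. This lifting respects Lie operations on nil sets. So the lifts $\widetilde e_\gamma$ of the root vectors of $\fr m'$ satisfy the Chevalley relations for nonopposite roots. The element $[\widetilde e_\gamma,\widetilde e_{-\gamma}]$ acts on each $\widetilde e_\delta$ by the usual scalar. For $\delta\ne\pm\gamma$ this follows from the Jacobi identity, and $\widetilde e_{\pm\gamma}$ is a multiple of a bracket of two such vectors. By Serre's theorem, the lifts generate a copy of $\fr m'$.

By the last paragraph of the proof of Proposition \ref{two}, the closure of the root vectors contains all nilpotent elements of $\fr m'$. Hence all $\widetilde x$ lie in this copy. This contradicts the fact that $\cN\cap\fr m_v$ spans $\fr m_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(2)]
Let $H$ be an overgroup over a domain. It is absolutely irreducible, so $KL(H)$ is a semisimple algebra between $\fr e_7$ and $\fr{sl}_{56}$. By Dynkin's classification \cite{Dyn}, it is $\fr e_7$, $\fr{sp}_{56}$ or $\fr{sl}_{56}$. In the first case $H$ is clearly not thin. In the other two, the positive root vectors of $E_7$ span a subalgebra of dimension $63>56$ in $\cN$, and Lemma \ref{big} applies. Theorem \ref{T1}(2) finishes the proof.
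\end{proof}

\begin{thebibliography}{99}

\bibitem{Asch} M.~Aschbacher, \emph{On the maximal subgroups of the finite classical groups}, Invent. Math. \textbf{76} (1984), 469--514.

\bibitem{ABS} H.~Azad, M.~Barry, G.~Seitz, \emph{On the structure of parabolic subgroups}, Comm. Algebra \textbf{18} (1990), 551--562.

\bibitem{BT} A.~Borel, J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965), 55--151.

\bibitem{BV} Z.~I.~Borevich, N.~A.~Vavilov, \emph{Arrangement of subgroups in the general linear group over a commutative ring}, Proc. Steklov Inst. Math. \textbf{165} (1985), 27--46.

\bibitem{CV} I.~Chatterji, T.~N.~Venkataramana, \emph{Discrete linear groups containing arithmetic groups}, arXiv:0905.1813.

\bibitem{Cohn} P.~M.~Cohn, \emph{On the structure of the $GL_2$ of a ring}, Publ. Math. IH\'ES \textbf{30} (1966), 5--53.

\bibitem{DGK} J.~Danciger, F.~Gu\'eritaud, F.~Kassel, \emph{Combination theorems in convex projective geometry}, preprint, 2024.

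\bibitem{Dyn} E.~B.~Dynkin, \emph{Maximal subgroups of the classical groups}, Trudy Moskov. Mat. Obshch. \textbf{1} (1952), 39--166.

\bibitem{Gor} N.~L.~Gordeev, \emph{Freedom in conjugacy classes of simple algebraic groups and identities with constants}, St. Petersburg Math. J. \textbf{9} (1998), 709--723.

\bibitem{G1} P.~Gvozdevsky, \emph{Overgroups of subsystem subgroups in exceptional groups: $2A_1$-proof}, St. Petersburg Math. J. \textbf{32} (2021), 1011--1031; arXiv:1910.08011.

\bibitem{G2} P.~Gvozdevsky, \emph{Overgroups of subsystem subgroups in exceptional groups: inside a sandwich}, arXiv:2107.01249.

\bibitem{G3} P.~Gvozdevsky, \emph{Overgroups of subsystem subgroups in exceptional groups: nonideal levels}, arXiv:2107.01258.

\bibitem{Luz} A.~Yu.~Luzgarev, \emph{On overgroups of $E(E_6,R)$ and $E(E_7,R)$ in their minimal representations}, J. Math. Sci. \textbf{134} (2006), 2558--2571.

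\bibitem{Shch} A.~V.~Shchegolev, \emph{Overgroups of elementary block-diagonal subgroups in the classical symplectic group over an arbitrary commutative ring}, St. Petersburg Math. J. \textbf{30} (2019), 1007--1041.

\bibitem{SV} S.~Singh, T.~N.~Venkataramana, \emph{Arithmeticity of certain symplectic hypergeometric groups}, Duke Math. J. \textbf{163} (2014), 591--617.

\bibitem{St1} A.~Stepanov, \emph{Free product subgroups between Chevalley groups $G(\Phi,F)$ and $G(\Phi,F[t])$}, J. Algebra \textbf{324} (2010), 1549--1557.

\bibitem{St2} A.~Stepanov, \emph{Subring subgroups in Chevalley groups with doubly laced root systems}, J. Algebra \textbf{362} (2012), 12--29.

\bibitem{St3} A.~Stepanov, \emph{Structure of Chevalley groups over rings via universal localization}, J. Algebra \textbf{450} (2016), 522--548.

\bibitem{Tad} G.~Taddei, \emph{Normalit\'e des groupes \'el\'ementaires dans les groupes de Chevalley sur un anneau}, Contemp. Math. \textbf{55}, Part II (1986), 693--710.

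\bibitem{Vav} N.~A.~Vavilov, \emph{Subgroups of splittable classical groups}, Trudy Mat. Inst. Steklov. \textbf{183} (1990), 29--42.

\bibitem{VSch} N.~A.~Vavilov, A.~V.~Shchegolev, \emph{Overgroups of subsystem subgroups in exceptional groups: levels}, J. Math. Sci. \textbf{192} (2013), 164--195.

\bibitem{VS} N.~A.~Vavilov, A.~V.~Stepanov, \emph{Overgroups of semisimple groups}, Vestn. Samar. Gos. Univ. Estestvennonauchn. Ser. (2008), no.~3, 51--95.

\bibitem{Ven} T.~N.~Venkataramana, \emph{Zariski dense subgroups of arithmetic groups}, J. Algebra \textbf{108} (1987), 325--339.

\end{thebibliography}
\end{document}
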